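\documentclass{amsart}
\usepackage{mathptmx, amssymb, enumerate, colonequals}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{theorem}

\def\codim{\operatorname{codim}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\calL{\mathcal{L}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\to{\longrightarrow}
\def\mapsto{\longmapsto}

\begin{document}
\title{On the non-Lefschetz locus of general quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boij, Migliore, Mir\'o-Roig, and Nagel conjectured that the non-Lefschetz locus of a general artinian complete intersection has the expected codimension, and proved this in at most four variables. We prove their conjecture for complete intersections of quadrics in any number $n$ of variables, in characteristic zero or greater than $n$. The main point is that if $n\ge 6$ is even, then \emph{every} nonzero linear form is a weak Lefschetz element.
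\end{abstract}
\maketitle

\section{Introduction}

Let $A\colonequals\FF[x_1,\dots,x_n]/(f_1,\dots,f_n)$ be a graded artinian complete intersection, with Hilbert function $h$ and socle degree $s$. A linear form $\ell$ is a \emph{weak Lefschetz element} if the maps $\ell\colon A_i\to A_{i+1}$ all have maximal rank; the remaining linear forms make up the \emph{non-Lefschetz locus} $\calL(A)\subseteq\PP^{n-1}$. This locus is cut out by the maximal minors of a matrix of linear forms. Boij, Migliore, Mir\'o-Roig, and Nagel~\cite{BMMN} conjectured that for general forms $f_j$ in characteristic zero it has the expected codimension, i.e., that
\begin{equation}
\label{equation:conjecture}
\tag{$\dagger$}
\codim\calL(A)\ =\ \min\big\{h_{\lfloor (s+1)/2\rfloor}-h_{\lfloor (s-1)/2\rfloor}+1,\ \ n\big\},
\end{equation}
where the empty set has codimension $n$. They proved this for $n\le 4$; see \cite{Marangone} for an extension of the case $n=3$ to bundles of rank two on the plane. When $s$ is odd, \eqref{equation:conjecture} only asks for one weak Lefschetz element, and follows by specializing to a monomial complete intersection~\cite{Stanley, Watanabe, RRR}. Whether an \emph{arbitrary} complete intersection has such an element is a different problem, for which we refer to \cite{Alzati:Re, BMMN:variation}.

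The subject of this paper is the case where the $f_j$ are quadrics, so that $s=n$ and $h_i=\binom{n}{i}$. For $n=2k$, the difference $h_k-h_{k-1}$ is the $k$-th Catalan number, and \eqref{equation:conjecture} predicts that $\calL(A)$ is empty once $n\ge 6$. Specialization does not suffice here, since the non-Lefschetz locus of $\FF[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$ has codimension two.

Theorem~\ref{theorem:main} establishes \eqref{equation:conjecture} for quadrics and all $n$; we do not treat forms of other degrees. The proof is by induction on $n$, and estimates the codimension of the non-Lefschetz locus as the quadrics vary along with the linear form. Section~\ref{section:cube} describes a degeneration in which the multiplication maps become diagonal; this also shows that $\calL(A)$ is a reduced hypersurface for $n$ odd. Section~\ref{section:below} handles the degrees below the middle. In Section~\ref{section:middle}, a failure in the middle degree is shown to produce a $2$-regular graph on $n-1$ vertices whose complement has no matching with $n/2-1$ edges. The only such graph is the triangle, and indeed $\calL(A)$ is nonempty when $n=4$.

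Throughout, $\FF$ is an algebraically closed field of characteristic zero or greater than $n$.

\section{General complete intersections of quadrics}

\begin{theorem}
\label{theorem:main}
Let $n\ge 2$, let $f_1,\dots,f_n$ be general quadrics in $\FF[x_1,\dots,x_n]$, and set $A\colonequals\FF[x_1,\dots,x_n]/(f_1,\dots,f_n)$.
\begin{enumerate}[\quad\rm(1)]
\item Suppose $n\neq 4$ and $n\ge 2i+2$. Then, for each nonzero linear form $\ell$, the map $\ell\colon A_i\to A_{i+1}$ is injective, and the map $\ell\colon A_{n-i-1}\to A_{n-i}$ is surjective.
\item If $n\neq 4$ is even, then $\calL(A)$ is empty. If $n=4$, it is finite and nonempty.
\item If $n=2r+1$, then $\calL(A)$ is the hypersurface defined by the determinant of the map $\ell\colon A_r\to A_{r+1}$, and this determinant is squarefree of degree $\binom{n}{r}$.
\end{enumerate}
In particular, \eqref{equation:conjecture} holds for $A$.
\end{theorem}

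Thus, for $n$ even, each hyperplane section has the Hilbert series of $n$ general quadrics in $n-1$ variables:

\begin{corollary}
If $n=2k\ge 6$, then, for each nonzero linear form $\ell$, the Hilbert series of $A/\ell A$ is
\[
\sum_{i=0}^k\left(\binom{n}{i}-\binom{n}{i-1}\right)t^i.
\]
\end{corollary}

Let $U_n$ be the variety of regular sequences $f=(f_1,\dots,f_n)$ of quadrics in $\FF[x_1,\dots,x_n]$. It is an open subset of an affine space, and contains the point $M_n\colonequals(x_1^2,\dots,x_n^2)$. The graded components of the rings $A=\FF[x_1,\dots,x_n]/(f)$ form vector bundles on $U_n$, so
\[
X_{n,i}\ \colonequals\ \big\{(f,\ell)\in U_n\times\PP^{n-1}\ \big|\ \ell\colon A_i\to A_{i+1}\text{ is not injective}\big\}
\]
is a closed set. Let $c(n,i)$ be the least codimension in $U_n\times\PP^{n-1}$ of an irreducible closed subset of $X_{n,i}$ that meets $\{M_n\}\times\PP^{n-1}$, with $c(n,i)\colonequals\infty$ if there is none. The statement that lends itself to induction is the following:

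\begin{theorem}
\label{theorem:codimension}
Suppose $n\ge 2i+2$ and $(n,i)\neq(4,1)$. Then
\[
c(n,i)\ \ge\ 2n-2i-2.
\]
\end{theorem}

The cases $i\le 1$ may be checked directly. The set $X_{n,0}$ is empty. A pair $(f,\ell)$ lies in $X_{n,1}$ precisely if the $f_j$ are linearly dependent modulo $\ell$; since the quadrics in $n-1$ variables form a space of dimension $\binom{n}{2}$, one has
\begin{equation}
\label{equation:degree:one}
c(n,1)\ =\ \binom{n}{2}-n+1\ =\ \binom{n-1}{2}\qquad\text{for }n\ge 4.
\end{equation}
This equals $3$ for $n=4$, and is at least $2n-4$ for $n\ge 5$. The cases $i\ge 2$ are proved in Sections~\ref{section:below} and~\ref{section:middle}.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
The projection $X_{n,i}\to U_n$ is proper. Hence an irreducible component of $X_{n,i}$ that dominates $U_n$ meets the fiber over $M_n$; moreover, it has codimension at most $n-1$. Under the hypotheses of (1), Theorem~\ref{theorem:codimension} gives $c(n,i)\ge n$, so there is no such component. This proves the injectivity in (1), and the surjectivity follows since $A$ is Gorenstein with socle degree $n$.

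If $n\neq 4$ is even, then (1) accounts for all degrees. If $n=4$, the same argument and \eqref{equation:degree:one} show that $\calL(A)$ is finite; it is nonempty since the maximal minors of a $4\times 6$ matrix of linear forms generate an ideal of height at most three. If $n=2r+1$, then (1) accounts for all maps other than $A_r\to A_{r+1}$, and (3) follows from Proposition~\ref{proposition:cube} below.

Lastly, the right hand side of \eqref{equation:conjecture} equals $1$ for $n$ odd, $3$ for $n=4$, and $n$ for the other even values of $n$.
\end{proof}

We shall use the strong Lefschetz property of monomial complete intersections in the following form; see \cite{Stanley, Watanabe} for characteristic zero, and \cite{Cook} for characteristic exceeding the socle degree. If $N\le n$ and $2t+e\le N$, then
\begin{equation}
\label{equation:stanley}
(x_1+\dots+x_N)^e\ \text{ acts injectively on }\ {\big[\FF[x_1,\dots,x_N]/(x_1^2,\dots,x_N^2)\big]}_t.
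\end{equation}

\begin{lemma}
\label{lemma:two}
Suppose $2t+2\le N\le n$. Over some open neighborhood of $M_N$, the fibers of $X_{N,t}\to U_N$ have codimension at least two in $\PP^{N-1}$.
\end{lemma}

\begin{proof}
By properness, it suffices to consider the fiber over $M_N$, which is also computed in~\cite{BMMN}. After scaling and permuting the variables, a linear form with at most one zero coefficient is $x_1+\dots+x_N$ or $x_1+\dots+x_{N-1}$. The first acts injectively in degree $t$ by \eqref{equation:stanley}. So does the second, since the ring is free over $\FF[x_1,\dots,x_{N-1}]/(x_1^2,\dots,x_{N-1}^2)$ with basis $1,x_N$, and $2t+1\le N-1$.
\end{proof}

\section{Quadrics through vertices of a cube}
\label{section:cube}

\begin{proposition}
\label{proposition:cube}
Let $N=2r+e\le n$, where $r\ge 1$ and $e\in\{1,2\}$. Let $f$ be a general point of $U_N$, and set $A\colonequals\FF[x_1,\dots,x_N]/(f)$. Then the linear forms $\mu$ for which
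\[
\mu^e\colon A_r\to A_{r+e}
\]
has a kernel of dimension at least two form a set of codimension at least two. If $e=1$, the determinant of this map is a nonzero squarefree polynomial in the coefficients of $\mu$.
\end{proposition}

\begin{proof}
We specialize to quadrics that do \emph{not} form a regular sequence. Let
\[
O\ \colonequals\ \FF[x_1,\dots,x_N,z]/(x_1^2-x_1z,\ \dots,\ x_N^2-x_Nz)
\]
be the homogeneous coordinate ring of the vertices of the unit cube. It is a free $\FF[z]$-module on the squarefree monomials $x_T\colonequals\prod_{j\in T}x_j$. Set $L\colonequals x_1+\dots+x_N$, and note that
\[
(L-rz)\,x_T\ =\ \sum_{j\notin T}x_{T\cup\{j\}}\ +\ (|T|-r)\,z\,x_T.
\]
We claim that $L-rz$ acts injectively on $O_t$ for $t<r+e$. Suppose that it kills a nonzero element $u_t+zu_{t-1}+\dots+z^tu_0$, where $u_j$ is a linear combination of squarefree monomials of degree $j$. Dividing by a power of $z$, we may assume that $u_t\neq0$. The coefficients of $z^0$ and $z^1$ give the equations
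\[
Lu_t\ =\ 0\qquad\text{and}\qquad (t-r)u_t+Lu_{t-1}\ =\ 0
\]
in $\FF[x_1,\dots,x_N]/(x_1^2,\dots,x_N^2)$. By \eqref{equation:stanley}, the first forces $t>r$, so $e=2$ and $t=r+1$. The second then reads $u_t=-Lu_r$, whence $L^2u_r=0$. Using \eqref{equation:stanley} again, $u_r=0$, and so $u_t=0$. This proves the claim.

It follows that the ring
\[
A^0\ \colonequals\ O/(L-rz)\ =\ \FF[x_1,\dots,x_N]/(f^0),\qquad\text{where }f^0_j\colonequals x_j^2-x_jL/r,
\]
has $\dim A^0_t=\dim O_t-\dim O_{t-1}=\binom{N}{t}$ for $t\le r+e$. Hence the vector bundles $A_r$ and $A_{r+e}$ on $U_N$ extend to an open set of $N$-tuples of quadrics that contains $f^0$.

For each subset $T$ of $\{1,\dots,N\}$ of size $r$, let $p_T\in\FF^N$ be its indicator vector. The $f^0_j$ vanish at the points $p_T$, and evaluation at these points gives maps
\[
A^0_t\ \to\ \FF^{\binom{N}{r}}.
\]
These are surjective for $t\ge r$, as one sees from the elements $x_T(L/r)^{t-r}$, so they are bijective for $t=r$ and $t=r+e$. In the resulting bases, $\mu^e\colon A^0_r\to A^0_{r+e}$ is the diagonal matrix with entries $\mu(p_T)^e$. No two of the linear functions $\mu\mapsto\mu(p_T)$ are proportional, so both assertions hold at $f^0$. Each is an open condition on $f$.
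\end{proof}

\section{Degrees below the middle}
\label{section:below}

In this section and the next, $i\ge 2$ and $n\ge 2i+2$, and Theorem~\ref{theorem:codimension} is assumed to hold in fewer than $n$ variables. Set $m\colonequals n-1$ and $R\colonequals\FF[x_1,\dots,x_m]$; for $f\in U_m$, write $B\colonequals R/(f)$. Fix an irreducible component $Y$ of $X_{n,i}$ that meets $\{M_n\}\times\PP^{n-1}$, and let $c$ be its codimension. We need to prove that
\[
c\ \ge\ 2m-2i.
\]
The first step trades the linear form for a quadric in one fewer variable:

\begin{lemma}
\label{lemma:restriction}
There exists a closed subset $Z$ of $U_m\times R_2$ such that:
\begin{enumerate}[\quad\rm(1)]
\item $(M_m,0)\in Z$;
\item if $(f,g)\in Z$, then $g\colon B_{i-1}\to B_{i+1}$ is not injective;
\item $Z$ is stable under linear changes of the variables, under replacing $f$ by another basis for its span, under scaling $g$, and under adding to $g$ an element of the span of $f$;
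\item for each morphism from an irreducible variety $P$ to $U_m\times R_2$, each irreducible component of the inverse image of $Z$ has codimension at most $c$ in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the inverse image of $Y$ under the morphism
\[
U_m\times R_2\to U_n\times\PP^{n-1},\qquad (f,g)\mapsto\big((f_1,\dots,f_m,\ x_n^2+g),\ x_n\big).
\]
As the target is smooth, (4) follows from the generalized principal ideal theorem, \cite[Theorem~0.2]{Eisenbud:Harris}. The connected group $\mathrm{GL}_n\times\mathrm{GL}_n$, acting on the variables and on the generators, preserves $X_{n,i}$, and hence preserves $Y$. This gives (3); to scale $g$, one scales $x_n$ and the last generator. It also shows that the fiber of $Y$ over $M_n$ is stable under scaling and permuting the variables. This fiber is closed and nonempty, so it contains $x_n$, which is~(1).

For (2), the ring defined by $f_1,\dots,f_m,x_n^2+g$ is $B\oplus x_nB$, and $x_n(b_0+x_nb_1)=-gb_1+x_nb_0$. Thus $x_n$ has a kernel in degree $i$ precisely if $g$ has a kernel on $B_{i-1}$.
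\end{proof}

Using (3) and (4), the set
\begin{equation}
\label{equation:products}
W\ \colonequals\ \big\{(f,\lambda,\mu)\in U_m\times\PP^{m-1}\times\PP^{m-1}\ \big|\ (f,\lambda\mu)\in Z\big\}
\end{equation}
is closed, and each of its irreducible components has codimension at most $c$.

\begin{proof}[Proof of Theorem~\ref{theorem:codimension} for $n\ge 2i+3$]
Suppose that $c<2m-2i$. The products of two linear forms constitute an irreducible closed cone in $R_2$ of dimension $2m-1>c$. By Lemma~\ref{lemma:restriction}\,(1) and~(4), this cone contains a nonzero $g$ with $(M_m,g)\in Z$. Hence some irreducible component $W_0$ of $W$ has a point over $M_m$.

Let $(f,\lambda,\mu)\in W_0$, and choose a nonzero $a\in B_{i-1}$ with $\lambda\mu a=0$. If $\lambda a$ and $\mu a$ are both nonzero, then neither $\lambda$ nor $\mu$ acts injectively on $B_i$. Since $W_0$ is irreducible, up to interchanging $\lambda$ and $\mu$, one of the following holds at all of its points:
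\[
(f,\lambda)\in X_{m,i-1},\qquad\text{or}\qquad (f,\lambda)\in X_{m,i}\ \text{ and }\ (f,\mu)\in X_{m,i}.
\]
In the first case, $c\ge c(m,i-1)\ge 2m-2i$. In the second, the image of $W_0$ under the projection to $(f,\lambda)$ has codimension at least $c(m,i)$. Since $m\ge 2i+2$, Lemma~\ref{lemma:two} shows that the general fiber of this projection has codimension at least two, so
\[
c\ \ge\ c(m,i)+2\ \ge\ 2m-2i.
\]
Either case is a contradiction.
\end{proof}

\section{The middle degree, and sharpness}
\label{section:middle}

It remains to consider $n=2i+2$, so that $m=2i+1\ge 5$. The bound to be proved is $c\ge m+1$; assume, to the contrary, that
\[
c\ \le\ m.
\]
Set $L\colonequals x_1+\dots+x_m$. The inductive hypothesis gives $c(m,i-1)\ge m+1$. In view of this and \eqref{equation:stanley}, there is an open neighborhood $U'$ of $M_m$ in $U_m$ over which $X_{m,i-1}$ has codimension at least $m+1$, and $L\colon B_i\to B_{i+1}$ is bijective.

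The next lemma restricts the reducible quadrics in $Z$. Its second assertion compares the rank drop of a matrix with that of a matrix having one more column, in the spirit of~\cite{Bruns}.

\begin{lemma}
\label{lemma:divisible}
Let $f\in U'$, and let $\lambda,\mu$ be nonzero linear forms with $(f,\lambda\mu)\in Z$. Then the kernel of $\mu\colon B_i\to B_{i+1}$ is nonzero. If it has dimension one, then it is contained in $\lambda B_{i-1}$.
\end{lemma}

\begin{proof}
We work in $U'\times\PP^{m-1}\times\PP^{m-1}$. Let $E$ be the closed set on which $\lambda$ has a kernel in $B_{i-1}$, and $H$ the closed set on which $\mu$ has a kernel in $B_i$. The set $E$ has codimension at least $m+1$. Membership in $E$ does not involve $\mu$, and $H$ has no points with $\mu=L$, so $E\cap H$ has codimension at least $m+2$.

Let $W_0$ be an irreducible component of \eqref{equation:products} through the given point, with its reduced structure. It is contained in $E\cup H$ and has codimension at most $m$, so $W_0\subseteq H$. This proves the first assertion, and shows that $W_0\cap E$ has codimension at least two in $W_0$.

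Suppose that the kernel of $\mu$ has dimension one at the given point. It then has dimension one on an open neighborhood $V$ of the point in $W_0$, where these kernels form a line bundle. After shrinking $V$, we may choose a nowhere vanishing section $b$ of this line bundle, and represent $\lambda$ by a regular map $V\to R_1$.

At a point of $V\smallsetminus E$, take a nonzero element of $B_{i-1}$ that is killed by $\lambda\mu$; its product with $\lambda$ is nonzero, and hence spans the kernel of $\mu$. Thus, over $V\smallsetminus E$, the section $b$ lies in the subbundle $\lambda B_{i-1}$ of $B_i$, so $b=\lambda a$ for a section $a$ of the bundle $B_{i-1}$. The inverse image of $E$ in the normalization of $V$ has codimension at least two. Therefore $a$ extends to a section over the whole normalization, where the equation $b=\lambda a$ continues to hold. Evaluating at a point above the given one completes the proof.
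\end{proof}

We apply this with one of the quadrics a square. Set
\[
Z_M\ \colonequals\ \{g\in R_2\mid (M_m,g)\in Z\},
\]
and write $g_{jk}$ for the coefficient of $x_jx_k$ in a quadric $g$.

\begin{lemma}
\label{lemma:rows}
For each $k$, the image of $Z_M$ under the projection $g\mapsto{(g_{jk})}_{j\neq k}$ has codimension at least two in $\FF^{m-1}$.
\end{lemma}

\begin{proof}
Since $Z_M$ is stable under permuting the variables, we may take $k=m$. Set $z\colonequals x_m$ and $R'\colonequals\FF[x_1,\dots,x_{2i}]$; for $f'\in U_{2i}$, write $B'\colonequals R'/(f')$. Using \eqref{equation:stanley} and Lemma~\ref{lemma:two}, choose an open neighborhood $U''$ of $M_{2i}$ such that for each $f'\in U''$:
\begin{enumerate}[\quad\rm(a)]
\item $(f',z^2)\in U'$;
\item $(x_1+\dots+x_{2i})^2$ acts injectively on $B'_{i-1}$;
\item the linear forms having a kernel on $B'_{i-1}$ have codimension at least two in $R'_1$.
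\end{enumerate}
Consider the closed sets
\begin{align*}
Z'\ &\colonequals\ \big\{(f',q,\mu)\in U''\times R'_2\times R'_1\ \big|\ \big((f',z^2),\ q+z\mu\big)\in Z\big\},\\
\Sigma\ &\colonequals\ \big\{(f',\mu)\in U''\times R'_1\ \big|\ (f',0,\mu)\in Z'\big\}.
\end{align*}
By Lemma~\ref{lemma:restriction}\,(3), we may scale $z$ as well as the quadric $q+z\mu$, so $Z'$ is stable under scaling $q$ alone. As $Z'$ is closed, $\Sigma$ is the image of $Z'$ under the projection that forgets $q$.

We claim that $\Sigma$ has codimension at least two in $U''\times R'_1$. Let $(f',\mu)\in\Sigma$. Adding $z^2$ to $z\mu$, we see that
\[
\big((f',z^2),\ z(z+\mu)\big)\ \in\ Z.
\]
Here $B=B'\oplus zB'$, and the kernel of $z+\mu$ on $B_i$ is
\[
\big\{(z-\mu)b\ \big|\ b\in B'_{i-1}\text{ and }\mu^2b=0\big\}.
\]
An element $(z-\mu)b$ is a multiple of $z$ only if $\mu b=0$. Hence Lemma~\ref{lemma:divisible}, applied to the linear forms $z$ and $z+\mu$, leaves two possibilities: either $\mu$ has a kernel on $B'_{i-1}$, or the kernel of $\mu^2$ on $B'_{i-1}$ has dimension at least two. The first defines a set of codimension at least two by (c). The second defines a closed set whose fibers over $U''$ are proper subsets of $R'_1$ by (b), and whose general fiber has codimension at least two by Proposition~\ref{proposition:cube}, with $r=i-1$ and $e=2$. This proves the claim.

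Each irreducible component of $Z'$ has codimension at most $m$, so the claim implies that \emph{every} fiber of $Z'\to\Sigma$ has codimension at most $m-2$ in $R'_2$. Let $Z'_M$ and $\Sigma_M$ be the fibers of $Z'$ and $\Sigma$ over $M_{2i}$. Then $Z_M=Z'_M\times\FF z^2$, the image in the statement of the lemma is $\Sigma_M$, and
\[
\codim Z_M\ =\ \codim Z'_M\ \le\ \codim\Sigma_M+m-2.
\]
On the other hand, Lemma~\ref{lemma:divisible} with $\mu=L$ shows that the closed cone $Z_M$ meets the $m$-dimensional space $LR_1$ only at the origin, so $\codim Z_M\ge m$. Thus $\codim\Sigma_M\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:codimension} for $n=2i+2$]
The set $Z_M$ is nonempty; let $Z_0$ be an irreducible component. It has codimension at most $m$ in $R_2$, and is stable under the torus that scales the variables. Let $G$ be the graph on the vertices $1,\dots,m$ in which distinct $j$ and $k$ are adjacent if the function $g_{jk}$ vanishes identically on $Z_0$.

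Fix $k$. The closure of the image of $Z_0$ under $g\mapsto{(g_{jk})}_{j\neq k}$ is irreducible, and is stable under scaling each of the $m-1$ coordinates, so it is a coordinate subspace. Its codimension is at least two by Lemma~\ref{lemma:rows}. Hence each vertex of $G$ has degree at least two, and $G$ has at least $m$ edges. Since $\codim Z_0\le m$, we conclude that $G$ is $2$-regular, and that
\[
Z_0\ =\ \big\{g\in R_2\ \big|\ g_{jk}=0\text{ for each edge }jk\text{ of }G\big\}.
\]

The complement of $G$ has a matching with $i$ edges. To see this, take a matching in the complement of maximum size; as $m\ge5$, it contains an edge $jk$. If it has fewer than $i$ edges, there are three unmatched vertices $u,v,w$. By maximality these form a triangle in $G$, so they have no other neighbors in $G$. Replacing $jk$ by $uj$ and $vk$ then gives a larger matching, which is impossible.

After renumbering the variables, $Z_0$ therefore contains
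\[
g\ \colonequals\ y_1+\dots+y_i,\qquad\text{where }y_j\colonequals x_{2j-1}x_{2j}.
\]
We show that $g$ acts injectively on $B_{i-1}$ for $B=R/(x_1^2,\dots,x_m^2)$, which contradicts Lemma~\ref{lemma:restriction}\,(2). As a module over $\FF[y_1,\dots,y_i]$, the ring $B$ is the direct sum of the cyclic modules generated by those squarefree monomials that are divisible by no $y_j$. Suppose that such a monomial involves $r$ of the pairs $\{x_{2j-1},x_{2j}\}$. It has degree at least $r$, and the module that it generates is a copy of the polynomial ring in the remaining $i-r$ elements $y_j$, modulo their squares. An element of this module lying in $B_{i-1}$ has degree $t$ in the $y_j$, where $2t+r\le i-1$. Thus $2t+1\le i-r$, and \eqref{equation:stanley} applies.
\end{proof}

We close with examples concerning the hypotheses and the sharpness of these results.

\begin{example}
The exception $n=4$ is necessary. The reducible quadrics in four variables form a set of codimension three, so each four-dimensional space of quadrics contains a nonzero product $\lambda\mu$, and then $\lambda$ is not a weak Lefschetz element. In the notation above, $Z_0$ is the span of $x_1^2,x_2^2,x_3^2$, and $G$ is a triangle.
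\end{example}

\begin{example}
The bound in Theorem~\ref{theorem:codimension} is attained in the first two cases to which it applies with $i\ge1$. One has $c(5,1)=6$ by \eqref{equation:degree:one}. The set $X_{6,2}$ contains $(M_6,x_1)$, and is locally defined by the maximal minors of a $15\times 20$ matrix, so $c(6,2)=6$ as well.
\end{example}

\begin{example}
One cannot obtain the bound in the middle degree by keeping $m$ of the quadrics monomial and varying only the last. Let $m=2i+1$ and $B=R/(x_1^2,\dots,x_m^2)$. The quadrics $g$ that do not involve $x_m$, and for which
\[
g\colon {[B/x_mB]}_{i-1}\to{[B/x_mB]}_{i+1}
\]
has determinant zero, form a set of codimension exactly $m$ in $B_2$. None of them acts injectively on $B_{i-1}$.
\end{example}

For $1\le i\le n/2-1$ one has $X_{n,1}\subseteq X_{n,i}$, since the socle of $A$ lies in degree $n$. Hence $c(n,i)\le\binom{n-1}{2}$, whereas the lower bound of Theorem~\ref{theorem:codimension} is linear in $n$.

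\begin{question}
Does $c(2k,\,k-1)$ grow quadratically with $k$?
\end{question}

\subsection*{AI disclosure}
The proofs and the text of this paper were produced by a generative AI system. No step depends on machine computation.

\begin{thebibliography}{BMMN2}

\bibitem[AR]{Alzati:Re}
A.~Alzati and R.~Re, \emph{Complete intersections of quadrics and the weak Lefschetz property}, Collect. Math. \textbf{70} (2019), 283--294.

\bibitem[BMMN1]{BMMN}
M.~Boij, J.~Migliore, R.~M.~Mir\'o-Roig, and U.~Nagel, \emph{The non-Lefschetz locus}, J. Algebra \textbf{505} (2018), 288--320.

\bibitem[BMMN2]{BMMN:variation}
M.~Boij, J.~Migliore, R.~M.~Mir\'o-Roig, and U.~Nagel, \emph{Lefschetz properties of complete intersections and maximal variation of hyperplane sections}, arXiv:2610.25521.

\bibitem[Br]{Bruns}
W.~Bruns, \emph{The Eisenbud-Evans generalized principal ideal theorem and determinantal ideals}, Proc. Amer. Math. Soc. \textbf{83} (1981), 19--24.

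\bibitem[Co]{Cook}
D.~Cook II, \emph{The Lefschetz properties of monomial complete intersections in positive characteristic}, J. Algebra \textbf{369} (2012), 42--58.

\bibitem[EH]{Eisenbud:Harris}
D.~Eisenbud and J.~Harris, \emph{3264 and all that: a second course in algebraic geometry}, Cambridge University Press, Cambridge, 2016.

\bibitem[Ma]{Marangone}
E.~Marangone, \emph{The non-Lefschetz locus of vector bundles of rank $2$ over $\PP^2$}, J. Algebra \textbf{630} (2023), 297--316.

\bibitem[RRR]{RRR}
L.~Reid, L.~G.~Roberts, and M.~Roitman, \emph{On complete intersections and their Hilbert functions}, Canad. Math. Bull. \textbf{34} (1991), 525--535.

\bibitem[St]{Stanley}
R.~P.~Stanley, \emph{Weyl groups, the hard Lefschetz theorem, and the Sperner property}, SIAM J. Algebraic Discrete Methods \textbf{1} (1980), 168--184.

\bibitem[Wa]{Watanabe}
J.~Watanabe, \emph{The Dilworth number of Artinian rings and finite posets with rank function}, in: Commutative algebra and combinatorics (Kyoto, 1985), Adv. Stud. Pure Math. \textbf{11}, North-Holland, Amsterdam, 1987, 303--312.

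\end{thebibliography}

\end{document}
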